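\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\X}{\underline{X}}
\newcommand{\fk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}Z}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\bQ}{\mathbf{Q}}

\title[A suspension moment-angle complex with real part of large category]{A suspension moment-angle complex whose real part has arbitrarily large category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55M30, 55P15 (13F55, 57S12)}
\keywords{Polyhedral product, Golod complex, Lusternik-Schnirelmann category, Sullivan conjecture}

\begin{document}

\maketitle

\begin{abstract}
The Lusternik-Schnirelmann category of a moment-angle complex $Z_K$ is at most that of the real moment-angle complex $\RZ_K$, and the two agree for flag complexes. We prove that in general they are otherwise unrelated: for all $1\leq a\leq b$ there is a simplicial complex $K$ with $\cat Z_K=a$ and $\cat\RZ_K=b$. The examples come from a construction which turns any map of finite complexes into a simplicial complex. It translates the homological, stable and unstable triviality of the map into the Golod property, the splitting of $Z_K$ and the splitting of $\RZ_K$, respectively.
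\end{abstract}

\baselineskip 16pt

\section{Introduction}

Let $K$ be a simplicial complex on a finite set $V$, and let $\X=\{X_v\}_{v\in V}$ be based CW-complexes with reduced cones $CX_v$. We study the {\it polyhedral product}
\[
Z_K(\X)=Z_K(C\X,\X)=\bigcup_{\sigma\in K}\ \prod_{v\in\sigma}CX_v\times\prod_{v\notin\sigma}X_v .
\]
Taking every $X_v$ to be $S^0$ gives the {\it real moment-angle complex} $\RZ_K$, and taking $S^1$ gives the {\it moment-angle complex} $Z_K$. Up to homotopy, these are the complements of a real coordinate subspace arrangement and of its complexification. The ring $H^*(Z_K;\fk)$ is the Koszul homology of the Stanley-Reisner ring $\fk[K]$, and $K$ is {\it Golod} over a field $\fk$ when all products and higher Massey products in this Koszul homology vanish. See \cite{BP} for these facts.

After one suspension, all of these spaces split according to the full subcomplexes $K_I$. Put $\widehat X^I=\bigwedge_{v\in I}X_v$, and let $q_I:Z_K(\X)\to\Sigma|K_I|\wedge\widehat X^I$ be the projection to the coordinates in $I$ followed by the map to their smash product.

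\bigskip

{\bf Theorem 1.1 (\cite{BBCG}; see also \cite{IK}).} {\it The sum of the maps $\Sigma q_I$ is a homotopy equivalence
\[
\Sigma Z_K(\X)\simeq\Sigma\bigvee_{\emptyset\neq I\subset V}\Sigma|K_I|\wedge\widehat X^I ,
\]
natural with respect to inclusions of subcomplexes.}

\bigskip

A central problem in the subject is to decide when this decomposition desuspends. Iriye and Kishimoto approached it through the fat wedge filtration.

\bigskip

{\bf Theorem 1.2 (\cite{IK}).} {\it If the fat wedge filtration of $\RZ_K$ is trivial, then the decomposition above desuspends for every $\X$. The fat wedge filtration of $Z_K$ is trivial if and only if $Z_K$ is a co-H-space, and this holds if and only if the decomposition of $Z_K$ desuspends.}

\bigskip

Hence there are implications
\begin{equation}
\begin{gathered}
\text{the fat wedge filtration of $\RZ_K$ is trivial}\\
\Longrightarrow\ \text{$Z_K$ is a suspension}\ \Longrightarrow\ \text{$K$ is Golod.}
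\end{gathered}
\end{equation}
Beben and Grbi\'c \cite{BG1} reversed the second one after localizing at a large prime. Iriye and Yano \cite{IY} showed that it is strict integrally, by building the Hopf map $\eta$ into a simplicial complex.

The first implication raises the question of whether $Z_K$ governs the other polyhedral products of $K$. The evidence has pointed that way. Shifted, dual sequentially Cohen-Macaulay and highly neighborly complexes all satisfy the strongest condition in (1.1), by \cite{IK}. The question also has a quantitative form. Normalize the Lusternik-Schnirelmann category so that co-H-spaces are the connected spaces with $\cat\leq1$. Beben and Grbi\'c \cite{BG2} proved
\begin{equation}
\cat Z_K\leq\cat\RZ_K ,
\end{equation}
and Vylegzhanin \cite{V} proved that equality holds for every flag complex. We know of no earlier example in which (1.2), or the first implication of (1.1), is strict.

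Our main theorem says that (1.2) is the only relation between the two numbers, apart from the fact that both vanish exactly for a simplex.

\bigskip

{\bf Theorem 1.3.} {\it For all integers $1\leq a\leq b$ there is a simplicial complex $K$ such that
\[
\cat Z_K=a\quad\text{and}\quad\cat\RZ_K=b .
\]
If $a=1$, then $K$ can be chosen so that $Z_K(\X)$ is a suspension whenever all the $X_v$ are suspensions.}

\bigskip

No multiplicative cohomology theory sees this gap: when $a=1$, the reduced diagonal of $\RZ_K$ is stably null (Remark 6.1.1). The proof of Theorem 1.3 uses a compactness argument and gives no bound on the number of vertices. For $(a,b)=(1,2)$ we also have an explicit example, in which $Z_K$ is as simple as possible.

\bigskip

{\bf Theorem 1.4.} {\it There is a simplicial complex $K$ with $38$ vertices such that $Z_K$ is a wedge of spheres and $\RZ_K$ is not a co-H-space. In particular, the fat wedge filtration of $Z_K$ is trivial and that of $\RZ_K$ is not.}

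\bigskip

We do not know whether $Z_K$ can be a wedge of spheres when $b\geq3$.

Following Iriye and Yano, we encode a map $f$ in a simplicial complex. Their construction passes through Alexander duality, which retains only the stable class of $f$. Ours suspends $f$ a fixed number of times, however many vertices are needed to triangulate it. The space $Z_K$ adds a suspension for each vertex and so sees $f$ stably, whereas $\RZ_K$ sees it unstably. To reach large category we need stably null maps with essential smash powers. These are supplied by Miller's solution of the Sullivan conjecture \cite{Mi}, through ideas of Neisendorfer \cite{N} and McGibbon \cite{Mc}.

Section 2 describes the construction and states its properties. Sections 3--5 prove them, and Section 6 deduces the two theorems above.

\section{Results}

We first fix notation. The full simplex on $V$ is $\Delta^V$, its boundary is $\partial\Delta^V$, and $K*v$ is the cone on $K$ with a new apex $v$. A {\it ghost vertex} is an element $v$ of the index set with $\{v\}\notin K$. Such vertices occur only in auxiliary complexes. Two maps are {\it equivalent} if they agree up to homotopy equivalences of their sources and targets. A map is {\it stably null} if some iterated suspension of it is null homotopic. We call a space a suspension if it is homotopy equivalent to one.

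We regard $\RZ_K$ as the set of $t\in[0,1]^V$ with $\{v\mid 0<t_v<1\}\in K$, based at the origin. Its image in the smash power $[0,1]^{\wedge V}$ is denoted by $\widehat K$. Then $\widehat K\cong\Sigma|K|$, naturally in $K$ and with $\Sigma\emptyset=S^0$, and $\widehat{K*L}=\widehat K\wedge\widehat L$.

\bigskip

{\bf Definition 2.1.} Let $M$ be a simplicial complex without ghost vertices on $U\sqcup W$, where $U,W\neq\emptyset$. For $\emptyset\neq I\subset U$ let $g_I:|M_I|\to|M_{I\cup W}|$ be the inclusion. We call $M$ a {\it model} of a map $f$ if $g_U$ is equivalent to $f$, and every $g_I$ is either null homotopic or homotopic to a composite $u\circ f\circ u'$.

\bigskip

Every map $f:P\to Q$ of non-empty finite complexes has a model. Indeed, we may assume that $f$ is simplicial and that $P$ and $Q$ have vertex sets $U$ and $W$. Put
\[
M=\{\sigma\cup\tau\mid\sigma\in P,\ \tau\subset W,\ f(\sigma)\cup\tau\in Q\}.
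\]
A linear homotopy deforms $|M_{I\cup W}|$ onto $|Q|$ and identifies $g_I$ with the restriction of $f$ to $|P_I|$.

Fix a model $M$ of $f$ and new vertices $w_1,w_2,z$. Choose a cycle graph $\Gamma$ whose vertex set is all of $W\sqcup\{w_1,w_2\}$ and which has $\{w_1,w_2\}$ as an edge. On $E=U\sqcup W\sqcup\{w_1,w_2\}$ define complexes $L\subset A$ by
\[
L=M_U*\Gamma,\qquad A=\Delta^{U\cup W}*\partial\Delta^{\{w_1,w_2\}}\ \cup\ M*\Delta^{\{w_1,w_2\}} .
\]
On $D=E\sqcup\{z\}$ define complexes $B'\subset B$ by
\[
B'=\Delta^E\cup L*z,\qquad B=\Delta^E\cup A*z .
\]

We shall substitute these complexes for vertices, in the sense of \cite{Ay}. Let $K$ be a complex on $V$ and let $S\subset V$. For a subset $\sigma$ of $(V-S)\sqcup(S\times D)$ and $s\in S$, put $\sigma_s=\{d\mid(s,d)\in\sigma\}$. Define a complex $K[B]$ on this set by
\[
\sigma\in K[B]\iff\bigl(\sigma\cap(V-S)\bigr)\cup\{s\in S\mid\sigma_s\notin B\}\in K .
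\]
The subcomplex $K[B']\subset K[B]$ is defined in the same way.

Now we define complexes $K_n=K_n(f)$ on sets $V_n$, together with subsets $S_n\subset V_n$. Let $V_1=S_1$ be one point and let $K_1=\{\emptyset\}$. Given $K_n$, substitute along $S_n$, take new vertices $x,y$, and put
\[
K_{n+1}=K_n[B]*y\ \cup\ K_n[B']*x,\qquad S_{n+1}=(S_n\times\{z\})\cup\{x\}.
\]
By induction, $|S_n|=n$ and $V_n-S_n\in K_n$, and $K_n$ has no ghost vertices for $n\geq2$. The first interesting case is $K_2=B*y\cup B'*x$.

\bigskip

{\bf Theorem 2.2.} {\it Let $f$ be a map of non-empty finite complexes, and let $K=K_2(f)$.
\begin{enumerate}
\item $K$ is Golod over a field $\fk$ if and only if $f$ induces zero on $\tilde H_*(-;\fk)$.
\item $Z_K$ is a co-H-space if and only if $f$ is stably null. In that case $Z_K$ is a suspension.
\item $\RZ_K$ is a co-H-space if and only if $\Sigma^4f$ is null homotopic. In that case $Z_K(\X)$ is a suspension for every $\X$.
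\end{enumerate}}

\bigskip

For $f=\eta$ this recovers the existence of a Golod complex whose moment-angle complex is not a suspension \cite{IY}. For a map of spheres of degree $p$ it recovers the dependence of the Golod property on the characteristic \cite{Ka}.

\bigskip

{\bf Theorem 2.3.} {\it Let $f$ be a based map of finite complexes, let $n\geq2$, and put $K=K_n(f)$ and $k=\binom n2$.
\begin{enumerate}
\item If $f$ is stably null, then $Z_K(\X)$ is a suspension whenever all the $X_v$ are suspensions.
\item For $r\geq0$ we have $\cat\bigl(\RZ_K\times(S^1)^r\bigr)\leq n+r$. Equality holds if $\Sigma^{n+r+4k}f^{\wedge k}$ is essential.
\end{enumerate}}

\bigskip

The number of suspensions in (2) does not depend on $f$. This allows us to apply the following result.

\bigskip

{\bf Theorem 2.4.} {\it For all $k,N\geq1$ there are a finite complex $P$ and a stably null map $f:P\to S^3$ such that $\Sigma^Nf^{\wedge k}$ is essential.}

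\section{Proof of Theorem 2.2}

We start with two general lemmas. The second part of the first one is a form of Lemma 4.4 of \cite{IY}.

\bigskip

{\bf Lemma 3.1.} {\it Let $N'\subset N$ be complexes on the same index set, and let $K=N*y\cup N'*x$.
\begin{enumerate}
\item The inclusion $N'*\partial\Delta^{\{x,y\}}\subset K$ is a homotopy equivalence.
\item If $Z_{N'}(\X)\to Z_N(\X)$ is null homotopic, then
\[
Z_K(\X)\simeq\bigl(Z_N(\X)\wedge(X_x)_+\bigr)\vee\Sigma X_x\wedge\bigl(Z_{N'}(\X)\times X_y\bigr).
\]
In particular, $Z_K(\X)$ is then a suspension if $Z_N(\X)$ is one.
\end{enumerate}}

\bigskip

{\bf Proof.} Part (1) holds because $N'*y\subset N*y$ is an inclusion of contractible complexes.

For (2), write $Y=Z_N(\X)$ and $Y'=Z_{N'}(\X)$. Then $Z_K(\X)$ is the homotopy push-out of
\[
Y\times X_x\longleftarrow Y'\times X_x\times X_y\longrightarrow Y'\times X_y .
\]
By assumption, the left map is homotopic to the projection onto $X_x$ followed by the inclusion $*\times X_x\subset Y\times X_x$. So $Z_K(\X)$ is the homotopy push-out of
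\[
Y\times X_x\longleftarrow X_x\longrightarrow X_x*(Y'\times X_y).
\]
The inclusion of $X_x$ in the join is null homotopic, and the formula follows. \hfill$\Box$

\bigskip

For a partition $V=I_1\sqcup\dots\sqcup I_n$ into non-empty sets, the inclusion $K\subset K_{I_1}*\dots*K_{I_n}$ induces a map
\[
\iota:\widehat K\to\widehat{K_{I_1}}\wedge\dots\wedge\widehat{K_{I_n}} .
\]

\bigskip

{\bf Lemma 3.2.} {\it If $K$ has no ghost vertices and $\cat Z_K(\X)<n$, then $\Sigma\iota\wedge\widehat X^V$ is null homotopic.}

\bigskip

{\bf Proof.} The reduced diagonal $Z_K(\X)\to Z_K(\X)^{\wedge n}$ is null homotopic. Its composite with $q_{I_1}\wedge\dots\wedge q_{I_n}$ is $(\iota\wedge\widehat X^V)\circ q_V$. By Theorem 1.1, $\Sigma q_V$ has a right homotopy inverse. \hfill$\Box$

\bigskip

The next lemma explains the role of the cycle $\Gamma$. At the cost of two suspensions, it makes the inclusion $L\subset A$ trivial as soon as one vertex of $W$ is deleted.

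\bigskip

{\bf Lemma 3.3.} {\it Let $\emptyset\neq J\subset E$. If $J=I\cup W\cup\{w_1,w_2\}$ with $\emptyset\neq I\subset U$, then $|L_J|\to|A_J|$ is equivalent to $\Sigma^2g_I$. For every other $J$ it is null homotopic.}

\bigskip

{\bf Proof.} If $J$ misses $w_1$ or $w_2$, then $A_J$ is a simplex. So let $J=I\cup W_0\cup\{w_1,w_2\}$ with $I\subset U$ and $W_0\subset W$, and put $T=W_0\cup\{w_1,w_2\}$. Then $L_J=M_I*\Gamma_T$.

Suppose that $W_0\neq W$, so that $\Gamma_T$ is a disjoint union of paths. Let $G$ be the complete graph on $T$. We have $L_J\subset M_I*G\subset A_J$. The inclusion $\Gamma_T\subset G$ is null homotopic, and hence so is its join with $M_I$.

Suppose that $W_0=W$. The faces which do not contain $\{w_1,w_2\}$ form a contractible subcomplex of $L_J$, namely the join of $M_I$ with a path. They also form a contractible subcomplex of $A_J$, namely $\Delta^{I\cup W}*\partial\Delta^{\{w_1,w_2\}}$. Collapsing these subcomplexes identifies our map with $\Sigma^2|M_I|\to\Sigma^2|M_{I\cup W}|$. For $I=\emptyset$ this is a map from a circle to a simply connected space. \hfill$\Box$

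\bigskip

Collapsing the simplex $\Delta^J$ shows that, for $\emptyset\neq J\subset E$,
\begin{equation}
|B'_{J\cup\{z\}}|\to|B_{J\cup\{z\}}|\quad\text{is equivalent to}\quad\Sigma\bigl(|L_J|\to|A_J|\bigr).
\end{equation}
Taking $J=E$, we see that the inclusion
\begin{equation}
\beta:\widehat{B'}\to\widehat B\quad\text{is equivalent to}\quad\Sigma^4f .
\end{equation}

\bigskip

{\bf Proposition 3.4.} {\it The spaces $Z_{B'}(\X)$ and $Z_B(\X)$ are suspensions for every $\X$. The inclusion $Z_{B'}(\X)\to Z_B(\X)$ is equivalent to the wedge of the maps
\begin{equation}
\Sigma^2|L_J|\wedge\widehat X^{J\cup\{z\}}\to\Sigma^2|A_J|\wedge\widehat X^{J\cup\{z\}},\qquad\emptyset\neq J\subset E .
\end{equation}
It is null homotopic if $\Sigma^4f$ is null homotopic. It is also null homotopic if $f$ is stably null and all the $X_v$ are suspensions.}

\bigskip

{\bf Proof.} Put $C=\prod_{v\in E}CX_v$. Then $Z_B(\X)=(C\times X_z)\cup(Z_A(\X)\times CX_z)$. Collapsing the contractible subspace $(C\times X_z)\cup(*\times CX_z)$ gives $Z_B(\X)\simeq\Sigma Z_A(\X)\wedge X_z$. The same collapse works for $B'$ and $L$, so Theorem 1.1 yields (3.3).

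By Lemma 3.3, each map (3.3) is either null homotopic or of the form $\Sigma^4g_I\wedge\widehat X^{J\cup\{z\}}$ with $I\subset J$. If $\Sigma^4f$ is null homotopic, then so is every $\Sigma^4g_I$, since $M$ is a model of $f$.

Similarly, if $f$ is stably null, then so is every $g_I$. Since $\dim M_I<|I|$, the Freudenthal theorem shows that $\Sigma^jg_I$ is null homotopic for $j\geq|I|+1$. When the $X_v$ are suspensions, $\widehat X^J$ is a $|J|$-fold suspension, and so (3.3) is null homotopic. \hfill$\Box$

\bigskip

{\bf Proof of Theorem 2.2.} (1) We use the multigraded description of the Koszul homology \cite{BP}. It vanishes outside the squarefree multidegrees, and in multidegree $T$ it is $\tilde H^*(K_T;\fk)$. The product of classes in disjoint multidegrees $T,T'$ is induced by the inclusion $K_{T\cup T'}\subset K_T*K_{T'}$.

Deleting $z$ from $K$ leaves $\Delta^E*\partial\Delta^{\{x,y\}}$. So a non-empty $T$ with $\tilde H^*(K_T;\fk)\neq0$ either contains $z$ or equals $\{x,y\}$. Consequently, the only products which can be non-zero are those of $\{x,y\}$ with $J\cup\{z\}$, where $\emptyset\neq J\subset E$. By Lemma 3.1(1) and (3.1), they are induced by $\Sigma^2(|L_J|\to|A_J|)$. By Lemma 3.3, they all vanish if and only if $f$ is zero on $\tilde H_*(-;\fk)$.

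No three of the sets $T$ above are pairwise disjoint. Hence a Massey product of three or more multihomogeneous classes lies in a multidegree which is not squarefree, and it vanishes (compare Proposition 5.3.2 of \cite{IY}). So $K$ is Golod exactly when the products vanish.

(2) If $f$ is stably null, then $Z_K$ is a suspension by Proposition 3.4 and Lemma 3.1(2). For the converse, consider the partition $D\sqcup\{x,y\}$. By Lemma 3.1(1) and (3.2), its map $\iota$ is equivalent to $\Sigma^5f$. If $Z_K$ is a co-H-space, then this map is stably null by Lemma 3.2.

(3) If $\Sigma^4f$ is null homotopic, then Proposition 3.4 and Lemma 3.1(2) apply to every $\X$.

Conversely, suppose that $R=\RZ_K$ is a co-H-space. Then $R$ is a retract, up to homotopy, of $\Sigma\Omega R\simeq G\vee H$, where $G$ is a wedge of circles and $H$ is simply connected. Put $\pi=\pi_1(G)$. Collapsing a tree in the universal cover of $G\vee H$ gives a $\pi$-equivariant map to $\bigvee_{\gamma\in\pi}H$ which is a homotopy equivalence.

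The space $Y'=\RZ_{B'}\simeq\Sigma\RZ_L$ is compact and simply connected. So $Y'\to R\to G\vee H$ lifts to a map $u:Y'\to\bigvee_{\gamma\in\pi}H$, whose image lies in the subwedge indexed by a finite set $T\subset\pi$.

Now $R$ contains $Y'\times\RZ_{\partial\Delta^{\{x,y\}}}=Y'\times S^1$, and it retracts onto this circle. The circle therefore represents an element $t\in\pi$ of infinite order, and going around it gives a homotopy $u\simeq t\cdot u$. Choose $j$ with $t^jT\cap T=\emptyset$, and let $c$ collapse the summands outside $T$. Then
\[
u=c\circ u\simeq c\circ(t^j\cdot u)=* .
\]
Thus $Y'\to R$ is null homotopic. Composing with the retraction $R\to\RZ_B$, we find that $\RZ_{B'}\to\RZ_B$ is null homotopic. By Proposition 3.4, this map has $\Sigma^4f$ as a wedge summand. \hfill$\Box$

\section{Proof of Theorem 2.3}

We need to know the effect of substitution, and we need an upper bound for the category. Given a family $\X$ indexed by $(V-S)\sqcup(S\times D)$, define a family $\X^B$ indexed by $V$ as follows. For $v\notin S$ it is $X_v$, and for $s\in S$ it is $Z_B(\{X_{(s,d)}\}_{d\in D})$.

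\bigskip

{\bf Lemma 4.1 (compare \cite{Ay}).} {\it There are homotopy equivalences
\[
Z_K(\X^B)\to Z_{K[B]}(\X)\quad\text{and}\quad\widehat K\wedge\widehat B^{\wedge S}\to\widehat{K[B]},
\]
and likewise for $B'$. They commute with the inclusion $B'\subset B$ and with inclusions in the variable $K$.}

\bigskip

{\bf Proof.} By definition, $Z_{K[B]}(\X)$ is the polyhedral product over $K$ of the pairs $(CX_v,X_v)$ for $v\notin S$ and $\bigl(\prod_dCX_{(s,d)},X^B_s\bigr)$ for $s\in S$. Write $CX=[0,1]\wedge X$. Multiplying all cone coordinates by $\lambda\in[0,1]$ defines a map
\[
CX^B_s=[0,1]\wedge X^B_s\to\prod_dCX_{(s,d)} .
\]
It is a map of contractible spaces, it is the identity on $X^B_s$, and it is natural in $B$. By the gluing lemma it induces a homotopy equivalence of polyhedral products.

The second equivalence is obtained in the same way, with smash products in place of products and with the map $[0,1]\wedge\widehat B\to[0,1]^{\wedge D}$. \hfill$\Box$

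\bigskip

{\bf Lemma 4.2.} {\it If $K$ has no ghost vertices and $V-S\in K$, then $\cat\RZ_K\leq|S|$.}

\bigskip

{\bf Proof.} Choose distinct numbers $c_0,\dots,c_{|S|}\in(0,1)$. The open sets
\[
O_j=\{t\in\RZ_K\mid t_s\neq c_j\text{ for all }s\in S\}
\]
cover $\RZ_K$. On $O_j$, move each $t_s$ linearly away from $c_j$ until it reaches $0$ or $1$. The set $\{v\mid0<t_v<1\}$ does not grow, so this deformation stays in $\RZ_K$. It ends in $\{0,1\}^S\times[0,1]^{V-S}$, which is a disjoint union of cubes in the connected space $\RZ_K$. Hence each $O_j$ is contractible in $\RZ_K$. \hfill$\Box$

\bigskip

{\bf Proof of Theorem 2.3.} (1) We use induction on $n\geq1$. The space $Z_{K_1}(\X)$ is the single member of $\X$, so the claim holds for $n=1$.

Assume it for $K_n$, and let $\X$ be a family of suspensions indexed by $V_{n+1}$. By Proposition 3.4, $\X^B$ consists of suspensions. So $Z_{K_n[B]}(\X)\simeq Z_{K_n}(\X^B)$ is a suspension.

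By Lemma 4.1, the inclusion $Z_{K_n[B']}(\X)\to Z_{K_n[B]}(\X)$ is equivalent to the map $Z_{K_n}(\X^{B'})\to Z_{K_n}(\X^B)$. The maps $X^{B'}_s\to X^B_s$ for $s\in S_n$ are null homotopic by Proposition 3.4. Hence this map factors, up to homotopy, through the polyhedral product in which the spaces indexed by $S_n$ are points. Since $V_n-S_n\in K_n$, that polyhedral product is $\prod_{v\notin S_n}CX_v$, which is contractible. Lemma 3.1(2) now shows that $Z_{K_{n+1}}(\X)$ is a suspension.

(2) We construct a partition of $V_n$ into $n$ blocks whose map $\iota_n$ satisfies
\begin{equation}
\iota_n\ \text{ is equivalent to }\ \Sigma^{n-1}\beta^{\wedge\binom n2}.
\end{equation}
For $n=1$ there is one block, and $\iota_1$ is the identity of $S^0$.

Given blocks $I_1,\dots,I_n$ of $V_n$, replace each $s\in S_n$ by $\{s\}\times D$ and add the block $\{x,y\}$. Put $N=(K_n)_{I_1}*\dots*(K_n)_{I_n}$. Substitution commutes with joins and with restriction to the blocks. So the join of the full subcomplexes of $K_{n+1}$ on the new blocks is $N[B]*\partial\Delta^{\{x,y\}}$. By Lemma 3.1(1), $\iota_{n+1}$ is equivalent to the map induced by
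\[
K_n[B']*\partial\Delta^{\{x,y\}}\subset N[B]*\partial\Delta^{\{x,y\}} .
\]
By Lemma 4.1 and $|S_n|=n$, this map is equivalent to $\Sigma(\iota_n\wedge\beta^{\wedge n})$. This proves (4.1). By (3.2), $\iota_n$ is therefore equivalent to $\Sigma^{n-1+4k}f^{\wedge k}$.

Let $K'$ be the join of $K_n$ with $r$ copies of $\partial\Delta^1$, so that $\RZ_{K'}=\RZ_{K_n}\times(S^1)^r$. Deleting $S_n$ and one vertex from each copy leaves a face. So $\cat\RZ_{K'}\leq n+r$ by Lemma 4.2.

Now take the $r$ copies as further blocks. The resulting partition has $n+r$ blocks, and its map is $\Sigma^r\iota_n$. If $\cat\RZ_{K'}<n+r$, then Lemma 3.2 shows that $\Sigma^{r+1}\iota_n$ is null homotopic. This map is equivalent to $\Sigma^{n+r+4k}f^{\wedge k}$. \hfill$\Box$

\section{Proof of Theorem 2.4}

Write $\bQ X=\Omega^\infty\Sigma^\infty X$. A space $T$ is {\it $Y$-null} if the inclusion of constant maps $T\to\Map(Y,T)$ is a weak equivalence. We quote two results.

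\bigskip

{\bf Theorem 5.1 (McGibbon \cite{Mc}, using Miller \cite{Mi}).} {\it Let $Y$ be a connected infinite loop space with torsion fundamental group. Then the $p$-completion of any simply connected finite complex is $Y$-null.}

\bigskip

{\bf Lemma 5.2 (Zabrodsky; see Proposition 3.4 of \cite{D}).} {\it Let $Y\to F\to X$ be a fibration with connected base. If $T$ is $Y$-null, then $\Map(X,T)\to\Map(F,T)$ is a weak equivalence.}

\bigskip

The idea that a finite complex can be recovered from the fiber of a map to an infinite loop space is due to McGibbon, and to Neisendorfer \cite{N} in the case of connected covers. We apply it to the stabilization map.

\bigskip

{\bf Proof of Theorem 2.4.} Let $j:F\to S^3$ be the homotopy fiber of $S^3\to\bQ S^3$. The space $F$ is simply connected with finitely generated homotopy groups, so we may take it to be a CW-complex with finite skeleta $P_i$. Let $f_i:P_i\to S^3$ be the restriction of $j$. The composite $P_i\to S^3\to\bQ S^3$ is null homotopic and $P_i$ is finite. Hence $f_i$ is stably null.

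Let $T$ be the $2$-completion of $S^{N+3k}$. By Theorem 5.1, $T$ is $\bQ S^2$-null. So is $\Map_*(X,T)$ for every based CW-complex $X$, because
\[
\Map(\bQ S^2,\Map_*(X,T))=\Map_*(X,\Map(\bQ S^2,T)).
\]
The homotopy fiber of $j$ is $\Omega\bQ S^3\simeq\bQ S^2$. Apply Lemma 5.2 to $j$ with target $\Map_*(X,T)$, and pass to the fibers of evaluation at the base point. We obtain a weak equivalence
\[
(j\wedge X)^*:\Map_*(S^3\wedge X,T)\to\Map_*(F\wedge X,T).
\]

The map $\Sigma^Nj^{\wedge k}$ is a composite of $k$ maps of the form $j\wedge X$. So it induces a bijection
\[
[S^{N+3k},T]\to[\Sigma^NF^{\wedge k},T].
\]
The completion map $e:S^{N+3k}\to T$ is essential, and therefore $e\circ\Sigma^Nj^{\wedge k}$ is essential.

Finally, $\Sigma^NF^{\wedge k}$ is the union of the finite complexes $\Sigma^NP_i^{\wedge k}$. The groups $[\Sigma^{N+1}P_i^{\wedge k},T]$ are finitely generated modules over the $2$-adic integers. They are thus compact, and their $\lim^1$ vanishes. By the Milnor sequence, $e\circ\Sigma^Nf_i^{\wedge k}$ is essential for some $i$. We take $f=f_i$. \hfill$\Box$

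\section{Proofs of Theorems 1.3 and 1.4}

\subsection{Prescribing both categories}

If $a=b$, take the join of $a$ copies of $\partial\Delta^1$. Its two moment-angle complexes are $(S^3)^a$ and $(S^1)^a$. For $a=1$ we have $Z_K(\X)\simeq\Sigma X_1\wedge X_2$.

If $a<b$, put $n=b-a+1$, $r=a-1$ and $k=\binom n2$. By Theorem 2.4 there is a stably null map $f$ such that $\Sigma^{n+r+4k}f^{\wedge k}$ is essential. Let $K$ be the join of $K_n(f)$ with $r$ copies of $\partial\Delta^1$. By Theorem 2.3(2),
\[
\cat\RZ_K=n+r=b .
\]
By Theorem 2.3(1), $Z_{K_n}$ is a suspension. It retracts onto $Z_{\partial\Delta^{\{x,y\}}}=S^3$. Hence $Z_K=Z_{K_n}\times(S^3)^{a-1}$ has category at most $a$ by the product inequality, and at least $a$ because it retracts onto $(S^3)^a$. The last assertion of Theorem 1.3 is Theorem 2.3(1). \hfill$\Box$

\bigskip

{\bf Remark 6.1.1.} If $Z_K$ is a co-H-space, then the reduced diagonal of $\RZ_K$ is stably null. By Theorem 1.1, it is enough to consider its components $t\mapsto t_I\wedge t_J\in\widehat{K_I}\wedge\widehat{K_J}$. Move the coordinates of the second factor indexed by $I\cap J$ linearly to $1$. The component then factors through
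\[
\widehat{K_{I\cup J}}\to\widehat{K_I}\wedge\widehat{K_{J-I}}\to\widehat{K_I}\wedge\widehat{K_J}.
\]
If $J\not\subset I$, the first map is stably null, by Lemma 3.2 for the retract $Z_{K_{I\cup J}}$ of $Z_K$. If $J\subset I$, the second map is null homotopic, because $\widehat{K_J}$ is connected.

\subsection{Models of the Hopf maps}

To make $Z_K$ a wedge of spheres, we need a model all of whose full subcomplexes are simple. Call a complex {\it spherical} if its reduced integral homology is free and is generated by images of fundamental classes of spheres. By the Whitehead theorem, the double suspension of a spherical complex is a wedge of spheres.

For $k=4$ and $k=8$ there is a combinatorial $2k$-manifold $N$ with $3k+3$ vertices such that $H^*(N;\Z)=\Z[u]/(u^3)$ with $|u|=k$, and such that any $k+1$ vertices span a face. These are due to Brehm and K\"uhnel \cite{BK} for $k=4$ and to Gaifullin \cite{G} for $k=8$. Choose a facet $\tau$ of $N$, and let $\rho$ be the set of the remaining $k+2$ vertices. Let $N^\circ=N-\{\tau\}$ be the complex obtained by removing this facet and keeping its boundary.

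\bigskip

{\bf Lemma 6.2.1.} {\it We have $N^\circ_\tau=\partial\Delta^\tau$ and $N^\circ_\rho=\partial\Delta^\rho$. The inclusion $\partial\Delta^\rho\subset N^\circ$ is a homotopy equivalence, and $\partial\Delta^\tau\subset N^\circ$ is equivalent to a map $h_k:S^{2k-1}\to S^k$ of Hopf invariant $\pm1$. Every full subcomplex of $N^\circ$ is spherical.}

\bigskip

{\bf Proof.} The space $|N|-|\Delta^\tau|$ is the interior of the manifold $|N^\circ|$, and it deformation retracts onto $|N_\rho|$. So $N_\rho\subset N^\circ$ is a homotopy equivalence, and $N_\rho$ has the homology of $S^k$. Since $N_\rho$ contains $\partial\Delta^\rho$, the two are equal. The inclusion of $\partial\Delta^\tau$ is the attaching map of the top cell of $N$, so its Hopf invariant is $\pm1$.

Let $J$ be a non-empty proper set of vertices, with complement $J'$. The complexes $N$, $N_J$ and $N_{J'}$ contain the full $k$-skeleta on their vertices, so they are $(k-1)$-connected. Hence $H^i(N,N_{J'})$ vanishes for $i<k$ and is free for $i=k$. By the duality $H_j(N_J)\cong H^{2k-j}(N,N_{J'})$, the reduced homology of $N_J$ is free and concentrated in degree $k$. The Hurewicz theorem shows that $N_J$ is spherical.

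If $\tau\not\subset J$, then $N^\circ_J=N_J$. If $\tau\subset J$, then $N^\circ_J$ is still $(k-1)$-connected, and its homology is that of $N_J$ together with a copy of $\Z$ generated by $\partial\Delta^\tau$. In both cases it is spherical. \hfill$\Box$

\subsection{The complex on $38$ vertices}

Write $N_k^\circ$, $\tau_k$, $\rho_k$ for the objects of Lemma 6.2.1. Take a new vertex $v$ and put
\[
M'=\Delta^{\tau_4\cup\rho_4}\cup N_4^\circ*v,\qquad M''=N_8^\circ .
\]
Each full subcomplex of $M'$ is a simplex or is homotopy equivalent to the suspension of a full subcomplex of $N^\circ_4$. So it is spherical. The full subcomplex on the ten vertices $\tau_4\cup\{v\}$ is the boundary of a simplex, and its inclusion in $M'$ is equivalent to $\Sigma h_4:S^8\to S^5$.

Identify these ten vertices with the ten vertices of $\rho=\rho_8$, and let $M=M'\cup_{\partial\Delta^\rho}M''$. This complex has $16+27-10=33$ vertices. Let $U=\tau_8$, and let $W$ be the vertex set of $M'$. Then $M_U=\partial\Delta^U$, and $|M|$ deformation retracts onto $|M'|$. The proper full subcomplexes of $M_U$ are simplices. So $M$ is a model of
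\[
f=\Sigma h_4\circ h_8:S^{15}\to S^5 .
\]
Let $K=K_2(f)$ be built from this model. It has $33+3+2=38$ vertices.

The map $f$ is stably null, because every product of an element of the stable $3$-stem with an element of the stable $7$-stem is zero \cite{T}. On the other hand, in Toda's notation the $2$-primary part of $\Sigma^4f\in\pi_{19}(S^9)$ is an odd multiple of $\nu_9\circ\sigma_{12}$. By Lemma 5.14 and (7.19) of \cite{T}, the latter is an odd multiple of $2\sigma_9\circ\nu_{16}$, and $\sigma_9\circ\nu_{16}$ has order $8$ by Theorem 7.3 of \cite{T}. Hence $\Sigma^4f$ is essential. By Theorem 2.2, $Z_K$ is a suspension and $\RZ_K$ is not a co-H-space.

It remains to identify $Z_K$. We claim that every full subcomplex $M_J$ is spherical. If $\rho\not\subset J$, then $M_J$ is the union of full subcomplexes of $M'$ and $M''$ along a possibly empty simplex, and the claim is clear. If $\rho\subset J$, then the two pieces meet in $\partial\Delta^\rho$, which is a retract of $M''$. The Mayer-Vietoris sequence then gives
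\[
\tilde H_*(M_J)\cong\tilde H_*(M'_J)\oplus\tilde H_*(M''_J)/\tilde H_*(\partial\Delta^\rho),
\]
where $J$ is intersected with the relevant vertex sets. The last term is a direct summand of a free group. So $\tilde H_*(M_J)$ is free, and it is generated by spherical classes coming from the two pieces. This proves the claim.

Each $|A_J|$ is contractible or is homotopy equivalent to the double suspension of a full subcomplex of $M$. Each $L_J$ is the join of a full subcomplex of $\partial\Delta^U$ with a subgraph of $\Gamma$. So every $\Sigma^2|A_J|$ and every $\Sigma^2|L_J|$ is a wedge of spheres. By Proposition 3.4, the same is true of $Z_B$ and $Z_{B'}$, and $Z_{B'}\to Z_B$ is null homotopic. Lemma 3.1(2) gives
\[
Z_K\simeq Z_B\vee\Sigma Z_B\vee\Sigma^2(Z_{B'}\times S^1),
\]
which is a wedge of spheres. The statements about the fat wedge filtrations follow from Theorem 1.2. This proves Theorem 1.4. \hfill$\Box$

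\end{document}
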